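# Global Stabilization of the Extra Dimension in an Inhomogeneous Five-Dimensional Cosmological Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Five-dimensional universes with a circular extra dimension are studied with arbitrary inhomogeneity along the circle and no prescribed equation of state. Suppose that the matter obeys the dominant energy condition and $\rho+3p\ge\epsilon\rho$ for some $0<\epsilon\le1$. It is shown that in every expanding, future geodesically complete open universe the length of the circle then converges to a finite positive limit. No smallness assumption is made. Both the convergence rate $a^{-\epsilon}$ and the threshold $p=-\rho/3$ are optimal. For radiation streaming along the circle, global existence is also proved for data of any size. The state that combines stabilization with flatness is extended to inhomogeneous universes, with an exact criterion in the closed case.

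## I. INTRODUCTION

In a Kaluza–Klein theory [1] the size of the extra dimension fixes the four-dimensional couplings, so a viable cosmology must bring that size to rest. A static circle requires a relation between the density $\rho$, the ordinary pressure $p=w\rho$ and the fifth pressure $p_5=w_5\rho$ [2,3]. Arapoğlu, Canay and Yükselci [4] asked when such a state is reached dynamically. For one homogeneous fluid with constant $w$ and $w_5$, they found two linearly stable critical points with a static circle:

- **Point B** is dominated by negative curvature and is stable for $w>-1/3$.
- **Point C** is flat. Its circle is static on the line $1+2w_5-3w=0$, where it is stable against curvature for $w<-1/3$.

Later work goes beyond this in several directions. Yamada [5] studied curvature-assisted trapping of a homogeneous circle in a Casimir potential. Branding, Fajman and Kröncke [6] proved nonlinear stability of the Milne universe times a torus, for small vacuum perturbations independent of the extra coordinates. Chen and Wang [7] treated a nonlinear wave equation on a background of this kind. For the analogous four-dimensional spacetimes with hyperbolic symmetry and collisionless matter, global foliations were constructed in [8], and future completeness was proved under a size restriction in [9]. The closest result in spirit to ours is the no-hair theorem of Creminelli, Hershkovits, Senatore and Vasy [10]. It allows general matter and large inhomogeneities with two-dimensional symmetry orbits, but needs a positive cosmological constant.

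Here we keep only the symmetry of the three-dimensional space. We prove that Point B is the final state of *every* expanding open universe that is future geodesically complete and satisfies two energy conditions. To our knowledge, no earlier stabilization theorem allows general matter and data of arbitrary size depending on the extra coordinate. The proof combines a focusing inequality with a Lyapunov function for averaged variables. The focusing step follows the geodesics of a conformally rescaled metric, a device used by Tonioni [11] to exclude cosmic horizons under a different energy condition.

Section II derives the averaged system. Section III states and proves the theorems. Section IV gives an unconditional application and solutions showing optimality, and Section V concludes.

## II. AN AVERAGED SYSTEM FOR AN INHOMOGENEOUS UNIVERSE IN (1+3+1)-DIMENSIONS

We consider smooth metrics
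$$ds^2=g+a^2\,d\Sigma_k^2 . \tag{1}$$
Here $(M,g)$ is a globally hyperbolic Lorentzian surface whose Cauchy surfaces are circles, $a>0$ is a function on $M$, and $d\Sigma_k^2$ is a three-metric of constant curvature $k\in\{0,\pm1\}$. We set $\kappa_5=1$ and write $\mathrm{Ric}_g=Kg$.

Let $(u,e)$ be an orthonormal frame on $M$ with $u$ future timelike. The warped product formulas [12, Ch. 7] give the field equations
$$\begin{aligned}
T(u,u)&=-\tfrac3a\nabla^2a(e,e)+\tfrac3{a^2}(k-|\nabla a|^2),\\
T(e,e)&=-\tfrac3a\nabla^2a(u,u)-\tfrac3{a^2}(k-|\nabla a|^2),\\
T(u,e)&=-\tfrac3a\nabla^2a(u,e),\\
p&=-K+\tfrac2a\Box a-\tfrac1{a^2}(k-|\nabla a|^2).
\end{aligned}\tag{2}$$
We need three combinations of them:
$$\tfrac13[T(u,u)+3p]=-K+\tfrac1a[\Box a-\nabla^2a(u,u)],\tag{3a}$$
$$\tfrac13[2T(u,u)+T(e,e)+3p]=-K-\tfrac3a\nabla^2a(u,u),\tag{3b}$$
$$\tfrac13[T(u,u)+2T(e,e)-3p]=K-\tfrac3a\nabla^2a(e,e).\tag{3c}$$

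For Point B we assume the following energy conditions, only for vectors tangent to $M$:
$$T(v_1,v_2)\ge0\quad\text{for all future causal }v_1,v_2,\tag{4}$$
$$T(u,u)+3p\ge\epsilon\,T(u,u)\quad\text{for all unit timelike }u.\tag{5}$$
A fluid moving along the circle with any velocity satisfies them if its rest-frame parameters obey $|w_5|\le1$ and $1+3w\ge\epsilon$, where $0\le\epsilon\le1$. These parameters may vary in space and time. The conditions are preserved under addition of stress tensors, and any gas of massive or massless particles satisfies them with $\epsilon=1$.

Wherever $\nabla a$ is timelike and $a$ increases to the future, we may write locally
$$g=-U^{-2}da^2+b^2dy^2,\qquad U^2=-|\nabla a|^2 .\tag{6}$$
We call the universe **eternally expanding** if a region $a\ge a_0$ has this form on $[a_0,\infty)\times S^1$, with Cauchy circles $S_a$ as level sets.

Let $\rho$, $p_5$ and $j$ denote $T(u,u)$, $T(e,e)$ and $-T(u,e)$ in the frame $u=U\partial_a$, $e=b^{-1}\partial_y$. A prime denotes the derivative with respect to $N=\ln a$. Equations (2) become
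$$U^2\frac{b'}b=\frac{a^2\rho}3-k-U^2,\qquad UU'=-\frac{a^2p_5}3-k-U^2,\qquad \partial_yU=\frac{abj}3 .\tag{7}$$
In particular,
$$\Big(\frac bU\Big)'=\frac bU\,\frac{a^2(\rho+p_5)}{3U^2}.\tag{8}$$
The variables of [4] are now functions of $N$ and $y$:
$$\Omega_c=k/U^2,\qquad\Omega_h=b'/b,\qquad\Omega_\rho=a^2\rho/(3U^2).$$

Define
$$L=\oint b\,dy,\qquad P=\oint bU\,dy,\qquad Q=\oint\frac bU\,dy,\qquad\langle f\rangle=\frac{a^2}3\oint f\,\frac bU\,dy ,$$
and put $E=\langle\rho\rangle$. Thus $L$ is the length of the extra dimension, and $E$ is an energy of the type used in [8]. By (7),
$$W:=E-kQ=\oint U(b+b')\,dy .$$
These quantities obey the exact system
$$P'=2(W-P)-\langle\rho+p_5\rangle,\qquad Q'=\Big\langle\frac{\rho+p_5}{U^2}\Big\rangle,\qquad W'=\langle p_5-3p\rangle .\tag{9}$$
The first two equations follow from (7) and (8). For the third, insert
$$\frac bU K=\partial_a(U\partial_ab)-\partial_y(b^{-1}\partial_yU^{-1}),\qquad \nabla^2a(e,e)=-\frac{U^2b'}{ab}$$
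into (3c) and integrate over the circle. This gives
$$(W-P)'+2(W-P)=\langle\rho+2p_5-3p\rangle ,\tag{10}$$
and adding the equation for $P'$ completes (9).

To measure the inhomogeneity, let $\delta=\max_y\ln U^2-\min_y\ln U^2$. The oscillation of a periodic function is at most half its total variation, so (7) yields
$$\delta\le\langle|j|\rangle/a .\tag{11}$$
Put
$$R=\sqrt{PQ},\qquad V=\sqrt{P/Q},\qquad x=(W-P)/P.$$
For a homogeneous universe these equal $L$, $U$ and $\Omega_h$. In general $V^2$ is a weighted mean of $U^2$, and hence
$$e^{-\delta}\le U^2/V^2\le e^{\delta},\qquad e^{-\delta/2}R\le L\le R ,\tag{12}$$
the last inequality by Cauchy–Schwarz. From (9),
$$\frac{R'}R=x+r,\qquad r=\frac1{2P}\Big\langle(\rho+p_5)\Big(\frac{V^2}{U^2}-1\Big)\Big\rangle .\tag{13}$$
Whenever $|\rho+p_5|\le2\rho$, the remainder satisfies
$$|r|\le(e^\delta-1)E/P .\tag{14}$$
Condition (4) implies both $0\le\rho+p_5\le2\rho$ and $|j|\le\rho$.

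## III. CRITICAL POINTS AND GLOBAL STABILITY ANALYSIS

Lemma 1 below shows that an open universe obeying (4) has $\nabla a$ timelike everywhere. We call it *expanding* if $a$ increases to the future. The letters $c$ and $C$ denote positive constants that may depend on the solution.

**Theorem 1 (Point B).** *Consider an expanding universe (1) with $k=-1$ satisfying (4) and (5) for some $0<\epsilon\le1$.*

*(i) If it is future timelike geodesically complete, it is eternally expanding.*

*(ii) If it is eternally expanding, there is a positive integrable function $b_\infty(y)$ such that*
$$\max_y|\Omega_c+1|+\oint|b-b_\infty|\,dy+\oint\big(|\Omega_h|+\Omega_\rho\big)\,b\,dy=O(a^{-\epsilon}).$$
*In particular $L=L_\infty+O(a^{-\epsilon})$, where $0<Q(a_0)\le L_\infty<\infty$.*

**Theorem 2 (Point C).** *Consider an eternally expanding universe in which, for some $\alpha>0$,*
$$\rho>0,\qquad|j|\le C\rho,\qquad|\rho+2p_5-3p|\le Ca^{-\alpha}\rho .$$
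*Suppose that $p/\rho$ stays in a compact subset of $(-1,-\frac13)$, or of $(-1,1)$ when $k=0$.*

*If $k\le0$, then $\Omega_c\to0$ uniformly and $L\to L_\infty\in(0,\infty)$. If $k=1$, this conclusion holds if and only if $W>0$ on arbitrarily late slices.*

### A. Completeness and Eternal Expansion

The first lemma is the five-dimensional form of an observation of Rendall [13].

**Lemma 1.** *If $k=-1$ and (4) holds, then $\nabla a$ is timelike.*

*Proof.* Every point lies on a smooth spacelike Cauchy circle [14]. Let $u$ and $e$ be its normal and tangent, and set $\theta_\pm=(u\pm e)a$, so that $|\nabla a|^2=-\theta_+\theta_-$. The vector $\nabla_e(u+e)$ is proportional to $u+e$. At a zero of $\theta_+$, equations (2) therefore give
$$e(\theta_+)=\nabla^2a(e,u+e)=-\tfrac1a-\tfrac a3T(u,u+e)<0 .$$
A periodic function whose derivative is negative at all its zeros has no zeros. Reversing $e$ shows the same for $\theta_-$. The two functions agree at an extremum of $a$ on the circle, so $\theta_+\theta_->0$. ∎

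We use the following standard facts [12, Chs. 10, 14]. A longest causal curve exists from a spacelike Cauchy circle to any point or Cauchy circle in its chronological future. It is a timelike geodesic, orthogonal to the end curves, with no focal point before its end. If a geodesic of length $\ell$ maximizes length between two spacelike curves with future expansions $\kappa_0,\kappa_1$, the second variation gives
$$I[f]:=\int_0^\ell(\dot f^2+Kf^2)\,dt+\kappa_0f(0)^2-\kappa_1f(\ell)^2\ge0\quad\text{for all smooth }f.\tag{15}$$

For $k=-1$ and $\rho\ge0$, the constraint in (7) gives
$$\zeta:=U\Big(2+\frac{b'}b\Big)=U+\frac{1+a^2\rho/3}U\ \ge\ U+\frac1U\ \ge\ 2 .\tag{16}$$

*Proof of Theorem 1(i).* Geodesics of $M$ are geodesics of (1), so $M$ is future timelike complete. Let $t$ be the Lorentzian distance from a spacelike Cauchy circle $S$. It is continuous on $J^+(S)$. The set $\{t\le\ell\}\cap J^+(S)$ lies in the image of $[0,\ell]\times S$ under the normal exponential map, so it is compact.

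Let $q$ minimize $a$ on $\{t=\ell\}$, where $\ell>0$. Every point with the same value of $a$ as $q$ has $t\le\ell$. Otherwise its longest geodesic from $S$ would cross $\{t=\ell\}$ at a smaller value of $a$. Thus (15) applies between $S$ and the level curve of $a$ through $q$.

Along the longest geodesic to $q$ put $H=\dot a/a$. By (4) and (5) the left side of (3b) is nonnegative, so $K\le-3(\dot H+H^2)$. Taking $f=t/\ell$ and integrating by parts,
$$\kappa_1+3H(\ell)\le\int_0^\ell(\dot f^2+6Hf\dot f-3H^2f^2)\,dt\le4\int_0^\ell\dot f^2dt=\frac4\ell .$$
The left side equals $(\zeta+U)/a\ge2\sqrt2/a$ at $q$. Hence $t\le\sqrt2\,a$ throughout $J^+(S)$, and every set $\{a\le A\}\cap J^+(S)$ is compact.

A future inextendible causal curve leaves every compact set. So each inextendible causal curve crosses each level $a>\max_Sa$ exactly once. These levels are Cauchy circles, and the gradient flow of $a$ gives the coordinates (6). ∎

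### B. A Focusing Bound for the Extra Dimension

**Lemma 2.** *Suppose that an eternally expanding universe with $k=-1$ satisfies (4), and (5) with $\epsilon=0$. Let $\zeta_0=\max_{S_{a_0}}\zeta$. Then every circle $S_A$ with $A>a_0$ contains a point where $\zeta\le\zeta_0$, and*
$$L(A)\le\Theta(A)L(a_0),\qquad\Theta(A)=\exp\Big(\zeta_0\sqrt{2\ln(1+A^2/a_0^2)}\Big).\tag{17}$$

*Proof.* We work with $\tilde g=a^2g$, whose curvature is $\tilde K=a^{-2}(K-\Box\ln a)$. Along a $\tilde g$-geodesic with proper time $\tau$ and tangent $u/a$, the conformal transformation of the Hessian gives
$$\nabla^2a(u,u)=a^2a_{\tau\tau}+2aa_\tau^2+|\nabla a|^2/a .$$
On substitution into (3a), all derivatives transverse to the geodesic cancel:
$$\tfrac13[T(u,u)+3p]=-a^2\tilde K-aa_{\tau\tau}-2a_\tau^2 .\tag{18}$$

Under the normal exponential map of $S_{a_0}$, the metric $\tilde g$ pulls back to $-d\tau^2+J^2dy^2$, where $J_{\tau\tau}=\tilde KJ$. While $J>0$, define
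$$\beta=J/a,\qquad z=aa_\tau+a^2J_\tau/J=a^2\,\partial_\tau\ln(a^2\beta).$$
Initially $\beta=b$ and $z=\zeta$. Differentiating and using (18),
$$z_\tau=-a^2(\beta_\tau/\beta)^2-\tfrac13[T(u,u)+3p]\le-a^2(\beta_\tau/\beta)^2 .\tag{19}$$
As long as $z\ge0$, it follows that
$$\int a^2(\beta_\tau/\beta)^2d\tau\le\zeta_0 .\tag{20}$$

*The longest geodesic.* Take a longest $\tilde g$-geodesic from $S_{a_0}$ to $S_A$, with length $\ell$ and endpoint $q$. Applying (15) to $\tilde g$ gives
$$0\le I[J]=J(\ell)\,[J_\tau(\ell)-\tilde\kappa_1J(\ell)].$$
If $J(\ell)=0$, then $J$ minimizes $I$. Its natural boundary condition would force $J_\tau(\ell)=0$, and so $J\equiv0$, which is false. Hence $J(\ell)>0$ and $\tilde\kappa_1\le J_\tau/J$ at $q$.

Since $aa_\tau+a^2\tilde\kappa_1=\zeta(q)$ there and $z$ decreases, we obtain
$$2\le\zeta(q)\le z\le\zeta_0$$
along the whole geodesic. This proves the first assertion.

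Now integrate $z=(a^2)_\tau+a^2\beta_\tau/\beta$. Cauchy–Schwarz and (20) give
$$2\ell\le A^2+\sqrt{\zeta_0A^2\ell}\le A^2+\ell+\tfrac14\zeta_0A^2 .$$
As $\zeta_0\ge2$, we get $\ell\le\zeta_0A^2$. Since $A$ is arbitrary, $\tau\le\zeta_0a^2$ along *every* normal geodesic.

*The length bound.* Consider any normal geodesic that realizes the distance from $S_{a_0}$ to a point of $S_A$. Along it $a^2\ge\frac12(a_0^2+\tau/\zeta_0)$, so
$$\int a^{-2}d\tau\le2\zeta_0\ln(1+A^2/a_0^2).$$
With (20) and Cauchy–Schwarz, this gives $\beta\le\Theta(A)\,b(a_0,y)$ while $z\ge0$. Once $z$ is negative it stays negative. Then $a^2\beta$ decreases, hence so does $\beta$, and the bound persists.

We finish by area comparison, as in [15]. Each normal geodesic meets $S_A$ transversally at a time $\tau_A(y)$. The resulting smooth map $S_{a_0}\to S_A$ has $\tilde g$-speed $\sqrt{J^2-(\partial_y\tau_A)^2}\le|J|$. The closed set $G$ of those $y$ whose geodesics realize the distance is mapped onto $S_A$. Therefore
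$$A\,L(A)\le\int_GJ\,dy=A\int_G\beta\,dy\le A\,\Theta(A)L(a_0).\qquad∎$$

### C. Convergence to Point B

For $k=-1$ put $Y=E/R$ and
$$Z=\frac{P+W}{2R}=\frac12\Big(V+\frac1V+Y\Big)\ge1 .$$
In a homogeneous universe, $Z$ is the proper-time derivative of the scale factor in the four-dimensional Einstein frame. By (9), $(P+W)'=2Px-\langle\rho+3p\rangle$, and $P+W=P(2+x)$. With (13), this gives
$$Z'=-\frac12Vx^2-\frac{\langle\rho+3p\rangle}{2R}-Zr .\tag{21}$$
Only the last term can have the wrong sign. Lemma 2 supplies slices on which it is harmless.

*Proof of Theorem 1(ii).*

**Step 1: nearly homogeneous slices.** By (17), $L/a\to0$. Hence there is a sequence $N_i\to\infty$ on which $L'\le L$. Equations (7) give $b+b'=b(1+a^2\rho/3)/U^2>0$. Using $|j|\le\rho$, we find on these slices
$$\max_y\frac1U-\min_y\frac1U\le\frac1{2a}\oint\frac{a^2\rho\,b}{3U^2}\,dy\le\frac{L+L'}{2a}\le\frac La\to0 .$$
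By Lemma 2 and (16), each slice has a point where $1/U\ge1/\zeta_0$. So $U\le2\zeta_0$ on the whole slice for large $i$, and
$$P+W=\oint U(2b+b')\,dy\le6\zeta_0L .$$
Since $L\le R\le(P+W)/2$, we conclude that
$$Z(N_i)\le Z_*:=3\zeta_0,\qquad(R/a)(N_i)\to0 .\tag{22}$$

**Step 2: the inhomogeneity stays small.** Since $E/P=Y/V\le2ZY$, (14) gives $Z|r|\le2Z^2(e^\delta-1)Y$. Also, (11) gives $\delta\le YR/a\le2ZR/a$. Fix $\delta_*>0$ with
$$2(Z_*+1)^2(e^{\delta_*}-1)\le\epsilon/4 .$$
For large $i$, consider the maximal interval starting at $N_i$ on which $Z<Z_*+1$ and $\delta<\delta_*$. There $Z|r|\le\epsilon Y/4$, so (5) and (21) give
$$Z'\le-\tfrac12Vx^2-\tfrac\epsilon4Y .\tag{23}$$
Thus $Z\le Z_*$ and $V\ge1/(2Z_*)$ on this interval. Integrating (23) gives $\int x^2dN\le4Z_*^2$ and $\int|r|\,dN\le Z_*$.

Because $x-1\le x^2/4$, equation (13) now yields
$$R/a\le e^{Z_*^2+Z_*}\,(R/a)(N_i).$$
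By (22), a sufficiently large $i$ makes $\delta\le\delta_*/2$ throughout the interval. The interval is therefore $[N_i,\infty)$.

**Step 3: convergence.** We have $V-1/V=Y-Vx$ and $V,Y\le2Z_*$. Hence
$$2(Z-1)=\frac{(V-1)^2}V+Y\le\frac14\Big(V-\frac1V\Big)^2+Y\le(Z_*+1)(Y+Vx^2).$$
By (23), $Z'\le-c(Z-1)$. So $V-1$, $Y$, $x$ and $r$ decay as a power of $a$. Equation (13) shows that $R$ tends to a limit $L_\infty\in(0,\infty)$. By (11) and (12), $L$, $P$ and $Q$ have the same limit, and $U=1+O(a^{-c})$ uniformly.

**Step 4: the rate.** From (9),
$$E'=-\langle\rho+3p\rangle+\big\langle(\rho+p_5)(1-U^{-2})\big\rangle\le(-\epsilon+Ca^{-c})E .$$
Therefore $E=O(a^{-\epsilon})$, $Q'=O(a^{-\epsilon})$ and $\delta=O(a^{-1-\epsilon})$. Also $(P-Q)'=-2(P-Q)+O(a^{-\epsilon})$, so $P-Q=O(a^{-\epsilon})$. By (12), $U=1+O(a^{-\epsilon})$ uniformly.

By (8), $b/U$ is nondecreasing at each $y$. Call its limit $b_\infty(y)$. Monotone convergence gives
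$$\oint|b_\infty-b/U|\,dy=L_\infty-Q=O(a^{-\epsilon}),\qquad L_\infty\ge Q(a_0).$$
The estimates for $b$ and $\Omega_c$ follow. The estimate for $\Omega_\rho$ follows from that for $E$, and $\Omega_h=\Omega_\rho-(1+\Omega_c)$. ∎

### D. Convergence to Point C

*Proof of Theorem 2.* With $\Delta=\rho+2p_5-3p$ we have
$$p_5-3p=\tfrac12(\Delta-\rho-3p),\qquad\rho+p_5=\tfrac12(\Delta+\rho+3p).$$
At late times, then, $|\rho+p_5|\le2\rho$ and
$$\sigma_1E\le W'\le\sigma_2E$$
for constants $\sigma_1>-2$ and $0<\sigma_2<1$. If $k\ne0$, we may take $\sigma_1>0$, and also $-\rho\le\rho+p_5\le0$. In that case $Q$ is nonincreasing and hence bounded. In every case $E\le W+C$, so $E=O(a^{\sigma_2})$.

Next we show that $W\ge ca^{\sigma_1}$.

- For $k=0$, this follows from $W=E>0$.
- For $k=-1$, it follows from $W\ge E$ and $E'=W'-Q'\ge\sigma_1E$.
- For $k=1$, start from a late slice with $W>0$ and use $W'\ge\sigma_1(W+Q)\ge\sigma_1W$.

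In all three cases $E/W\to1$, and $a^{2-\gamma}W$ is nondecreasing for some $\gamma>0$. Decrease $\alpha$ if necessary so that $\alpha<\gamma$. By (10),
$$\big|[a^2(W-P)]'\big|\le Ca^{\gamma-\alpha}\,(a^{2-\gamma}W).$$
Integration gives $|W-P|\le Ca^{-\alpha}W$. Hence $x=O(a^{-\alpha})$ and $E/P$ is bounded.

By (11) and (14), $\delta$ and $r$ are $O(a^{\sigma_2-1})$. Equations (12) and (13) show that $R$ and $L$ have a common finite positive limit. For $k\ne0$ we also have $V=P/R\to\infty$, so $U\to\infty$ and $\Omega_c\to0$ uniformly.

Conversely, let $k=1$ and $W\le0$ at all late times. Then $E\le Q$, and (9) gives $P'\le-2P+Q$, so $P$ is bounded. This is incompatible with $U\to\infty$ uniformly and $L\to L_\infty>0$. ∎

## IV. COSMOLOGICALLY RELEVANT SOLUTIONS

### A. Radiation Streaming Along the Circle

Two beams of massless particles moving in opposite directions along the circle have $p=0$ and $p_5=\rho$. They lie on the highly relativistic line $3w+w_5=1$ considered in [4]. For this matter no completeness assumption is needed.

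**Corollary.** *Let $k=-1$. On a circle $a=a_0$, prescribe any smooth functions $b>0$, $U>0$ and $\rho\ge3|\partial_yU|/(a_0b)$. The solution with these data is eternally expanding, and $L=L_\infty+O(1/a)$ with $0<L_\infty<\infty$.*

*Proof.* In null coordinates, $g=-e^{2\omega}d\xi\,d\eta$ and $U^2=4e^{-2\omega}a_\xi a_\eta$. By (2), the conditions $p_5=\rho$ and $p=0$ form the semilinear wave system
$$(a^3)_{\xi\eta}=\tfrac32e^{2\omega}a,\qquad\omega_{\xi\eta}=\tfrac3{4a^2}\big(4a_\xi a_\eta-e^{2\omega}\big).\tag{24}$$
The given functions determine its Cauchy data through (7), so a local solution exists.

The Bianchi identity reads $(a^3T_{\xi\xi})_\eta=(a^3T_{\eta\eta})_\xi=0$. Both components are nonnegative initially, because $\rho\ge|j|$, and they remain so. Thus (4) and (5) hold with $\epsilon=1$.

Suppose that the foliation (6) exists for $a_0\le a<A<\infty$. Equations (9) give
$$W'=E\le W,\qquad Q'\ge0,\qquad P'=2(Q-P).$$
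So $E$ is bounded, and $P$ and $Q$ are bounded above and away from zero. By (11) and (12), so is $U$.

The first equation of (24) can be written as
$$\partial_\eta\ln (a^3)_\xi=2U^{-2}\,\partial_\eta\ln a,$$
and likewise with $\xi$ and $\eta$ exchanged. Hence $a_\xi$, $a_\eta$ and $e^{\omega}$ are bounded above and away from zero. In particular the conformal time $\xi+\eta$ is bounded.

Integrating (24) and its derivatives along null lines now bounds all derivatives of $a$ and $\omega$, order by order. The solution extends smoothly to the spacelike circle $a=A$, and beyond it by local existence. It is therefore eternally expanding, and Theorem 1(ii) applies. ∎

### B. Optimality of the Rate

For any smooth periodic function $F>0$ and $t^\epsilon>\max F$, consider
$$ds^2=-dt^2+t^2d\Sigma_{-1}^2+\big(1-F(y)\,t^{-\epsilon}\big)^2dy^2 .$$
Here $U=1$, and the field equations give
$$\rho=3\epsilon F\,t^{-2-\epsilon}/b,\qquad p=\tfrac13(\epsilon-1)\rho,\qquad p_5=j=0 .$$
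Conditions (4) and (5) hold, and $L_\infty-L=a^{-\epsilon}\oint F\,dy$. The rate in Theorem 1 cannot be improved for any $0<\epsilon\le1$.

### C. The Threshold $w=-1/3$

Choose $\frac12<s<1$ and $0<\nu<2s-1$. For large $N$, define a homogeneous open universe by
$$U=2+N^{-\nu},\qquad b'/b=N^{-s}.$$
By (7) and (8), $a^2\rho\to9$, while $a^2(\rho+p_5)$ is positive and tends to zero. Hence (4) holds for large $N$.

Here $r=0$ and $2Z=(2+N^{-\nu})(2+N^{-s})$. So (21) gives
$$\frac{\langle\rho+3p\rangle}L=-2Z'-UN^{-2s}\ge2\nu N^{-1-\nu}-3N^{-2s}>0$$
for large $N$, and (5) holds with $\epsilon=0$.

This universe is future causally geodesically complete, because $U$ is bounded and both scale factors increase. Nevertheless $\ln L\sim N^{1-s}/(1-s)\to\infty$. Thus Theorem 1(ii) fails at $\epsilon=0$. Letting $s\downarrow\frac12$ also shows that the power $\frac12$ of the logarithm in (17) is optimal.

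In this example $\Omega_h\to0$ although the circle grows without bound. The criterion $\Omega_h\to0$ used in [4] is therefore not sufficient for stabilization once the equation of state may vary.

### D. The Role of Curvature

Theorem 1 fails for $k=0$. The flat isotropic dust solution $a=b=t^{1/2}$ satisfies all its other hypotheses and has $L\to\infty$.

For $k\neq0$ we have $Q=\oint|\Omega_c|^{1/2}b\,dy$, which by (8) cannot decrease while $\rho+p_5\ge0$. Uniform flattening with bounded $L$ therefore requires a violation of the null energy condition, as happens in Theorem 2. This agrees with the obstruction of Steinhardt and Wesley [16].

## V. CONCLUSION

Within the square $|w|,|w_5|\le1$, the analysis of [4] makes Point B a local attractor of a single homogeneous fluid for $w>-1/3$. Theorem 1 shows that the same threshold governs a much larger class of universes. The matter may be any mixture obeying (4) and (5), and its distribution along the extra dimension may be arbitrarily uneven. Every expanding open universe of this kind either is future timelike incomplete or stabilizes its extra dimension, at the optimal rate. Theorem 2 shows that the flat stabilized state also survives inhomogeneity, a varying equation of state and a decaying departure from the line $1+2w_5-3w=0$.

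The symmetry of the three-dimensional space is used throughout, so our results do not contain the small-data theorem of [6]. For general matter, completeness or eternal expansion has to be assumed, since energy conditions alone do not exclude singularities such as shell crossings. Section IV A proves eternal expansion for one matter model. Theorem 2 does not cover $w\le-1$, where the bound (11) no longer decays.
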